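\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\cond}[1]{\textup{(#1)}}
\title[Additivity of surjective Fischer--Musz\'ely maps]
{A short proof of additivity for surjective Fischer--Musz\'ely maps
on positive cones of JB-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of the theorem of Hatori and Oi that a
Fischer--Musz\'ely map from the positive cone of one JB-algebra onto
that of another is the restriction of a unique bounded positive linear
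surjection. The algebras are arbitrary, and the map need not be
injective or continuous by assumption. Additivity is derived from the
triangle inequality and the decomposition of an element into its
positive and negative parts, by testing the equation along a sequence
of the form $n^2b+nu$. No states, biduals, or rigidity theorems for
isometries are used. When the equation holds up to an error
$\varepsilon$, the same method lowers the known bound for the distance
to a linear map from $3\varepsilon$ to the optimal value $\varepsilon$.
\end{abstract}
\maketitle

\section{Introduction and the main theorem}

Taking norms on both sides of the Cauchy equation produces the equation
studied by Fischer and Musz\'ely \cite{FM}. Given JB-algebras $A$ and
$B$, a map $T:A_+\to B_+$ is said to be an \emph{FM-map} when
\begin{equation}\label{eq:FM}
 \norm{T(a+c)}=\norm{T(a)+T(c)}\qquad(a,c\in A_+).
\end{equation}
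The algebras need not have units, and ``linear'' means real-linear
unless complex scalars are mentioned.

Moln\'ar's problem \cite[Problem~1.1]{HH} asks whether, for
$C^*$-algebras, surjectivity forces an FM-map to be additive.
Hatori and Oi \cite[Theorem~1.1]{HO} solved it by proving the theorem
below. The purpose of this paper is to give a simpler proof of their
theorem in its full generality.

\begin{theorem}[Hatori--Oi]\label{thm:main}
For JB-algebras $A,B$ and a surjection $T:A_+\to B_+$, each of the
following statements implies the other two:
\begin{enumerate}
\item[\cond{i}] $T$ satisfies \eqref{eq:FM}.
\item[\cond{ii}] $T(a+c)=T(a)+T(c)$ for all $a,c\in A_+$.
\item[\cond{iii}] $T=L|_{A_+}$ for some bounded positive linear
surjection $L:A\to B$.
\end{enumerate}
In that case $L$ is determined by $T$ and maps $A_+$ onto $B_+$,
and $T(ta)=tT(a)$ for all $t\geq0$ and $a\in A_+$.
\end{theorem}

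The answer to Moln\'ar's problem \cite[Corollary~1.2]{HO} is a special
case.

\begin{corollary}[Hatori--Oi: the $C^*$-algebra case]\label{cor:Cstar}
For arbitrary $C^*$-algebras $\mathcal A,\mathcal B$, a surjective
FM-map $T:\mathcal A_+\to\mathcal B_+$ is the restriction of exactly
one bounded positive complex-linear surjection
$\mathcal A\to\mathcal B$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:main} for the JB-algebras
$\mathcal A_{\mathrm{sa}}$ and $\mathcal B_{\mathrm{sa}}$, and
complexify $L$. There is no other complex-linear extension, because
$\mathcal A_+$ spans $\mathcal A$.
\end{proof}

Several cases were known before \cite{HO}. Tabor
\cite[Corollary~1]{Tabor} proved additivity for solutions that map a
group onto a whole Banach space. On positive cones, Hirota
\cite[Theorem~1.1]{Hirota} treated commutative $C^*$-algebras, and
Hirota and Oppekepenguin \cite[Theorem~2.1]{HH} treated bijections
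for unital $C^*$-algebras.

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is
the one in \cite{HO}. It has three stages. First, order and distance
are recovered from norms of sums, by means of support projections in
the bidual and the Shirshov--Cohn theorem. Second, $T$ is shown to be
order preserving, $\norm{T(\cdot)}$ to be homogeneous, and the
pseudometric $\norm{T(a)-T(c)}$ to be translation invariant. This
produces isometric self-embeddings of $B_+$. Third, a rigidity theorem
shows that these embeddings are the identity. The rigidity is proved
with norming states, weak-star compactness, and points of
differentiability of a convex function, and is also deduced there from
a theorem of Dong, Leung, and Li \cite[Theorem~5.2]{DLL}.

Here one elementary lemma takes the place of all three stages. Let
$u=T(a)$, and let $d=T(a+c)-T(a)-T(c)$ be the Cauchy difference.
Put $z_n=n^2b+nu$, where $b$ is twice the positive or negative part of
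$d$. Lemma~\ref{lem:key} says that, at points within bounded distance
of $z_n$, adding $u$ changes the norm asymptotically by a constant
$\alpha$, while adding $d$ changes it by $\pm\norm d$. The FM equation
then reads $\alpha=\alpha\pm\norm d$ in the limit, so $d=0$. The proof
of the lemma uses only the triangle inequality and the identity
\eqref{eq:parts} below.

Some ingredients are borrowed. The distance formula in
Corollary~\ref{cor:distance} is due to Hatori and Oi
\cite[Proposition~3.2]{HOorder}, \cite[Corollary~2.2]{HO}, who built
on \cite[Lemma~2.6]{DLMW}; it receives a new proof here. The estimate
in Lemma~\ref{lem:displacement} occurs in \cite[Section~4]{HO}, and
the regrouping by which we prove it comes from \cite[Lemma~3.4]{HH}.
Testing the norm far out in the direction of a positive part is an
idea of \cite[Lemma~3.1 and Theorem~3.2]{HO}, the closest antecedent
of Lemma~\ref{lem:key}. Limits of norm increments also yield linearity
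in Walsh's proof of the Mazur--Ulam theorem \cite[Section~4]{Walsh}.
The two scales in $n^2b+nu$ are a sequential form of iterated
directional differentiation, a classical way to make a sublinear
function linear in one direction after another; see
\cite[Section~3.1]{BL}. None of these results is assumed below.

Section~\ref{sec:increments} proves the lemma, and
Section~\ref{sec:additivity} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:stability}, which is not needed for that theorem,
applies the same lemma to approximate FM-maps. Hatori and Oi
\cite[Theorem~5.2 and Example~5.3]{HO} placed the best stability
constant between $1$ and $3$, and we show that it equals $1$.

\section{JB-algebra preliminaries and limits of norm increments}
\label{sec:increments}

Recall that a JB-algebra $B$ is a real Jordan algebra with a complete
norm such that $\norm{x\circ y}\leq\norm x\norm y$ and
$\norm x^2=\norm{x^2}\leq\norm{x^2+y^2}$ for all $x,y\in B$.
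We need two textbook facts \cite[Sections~3.2--3.3]{HS}. First, the set
$B_+$ of squares is a closed convex cone, and $0\leq x\leq y$ implies
$\norm x\leq\norm y$. Second, the closed subalgebra generated by one
element $d$ is isometrically isomorphic to $C_0(X,\mathbb R)$ for some
locally compact Hausdorff space $X$. The positive and negative parts of
the function representing $d$ therefore give $d_+,d_-\in B_+$ with
\begin{equation}\label{eq:parts}
 d=d_+-d_-,\qquad
 \norm d=\norm{d_++d_-}=\max\{\norm{d_+},\norm{d_-}\}.
\end{equation}

For vectors $y,h$ in any normed space and for $t\geq1$, we have
\begin{equation}\label{eq:convex}
 \norm{y/t}-\norm{y/t-h}
 \leq\norm{y+h}-\norm y
 \leq\norm{y/t+h}-\norm{y/t}.
\end{equation}
These are the triangle inequalities for the two sums
\[
 (1+1/t)y=(y+h)+(y/t-h),\qquad y+h=(y/t+h)+(1-1/t)y.
\]
Call two sequences $(y_n)$ and $(z_n)$ \emph{close} if
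$\sup_n\norm{y_n-z_n}<\infty$.

\begin{lemma}\label{lem:key}
Let $B$ be a JB-algebra, $u\in B_+$, and $d\in B$. There are a sequence
$(z_n)$ in $B_+$ and real numbers $\alpha,\beta$ with $|\beta|=\norm d$
such that
\[
 \norm{y_n+u}-\norm{y_n}\longrightarrow\alpha,\qquad
 \norm{y_n+d}-\norm{y_n}\longrightarrow\beta
\]
for every sequence $(y_n)$ in $B$ that is close to $(z_n)$.
\end{lemma}
\begin{proof}
If $\norm{d_+}=\norm d$, put $b=2d_+$ and $\beta=\norm d$. Otherwise
put $b=2d_-$ and $\beta=-\norm d$. By the triangle inequality, the
function $\varphi(s)=\norm{sb+u}-s\norm b$ is nonincreasing and bounded
on $[0,\infty)$. Define
\[
 \alpha=\lim_{s\to\infty}\varphi(s),\qquad z_n=n^2b+nu\in B_+,
\]
and let $(y_n)$ be close to $(z_n)$.

Apply \eqref{eq:convex} with $y=y_n$, $h=u$, and $t=n$. Since
$y_n/n-(nb+u)\to0$, the lower and upper bounds are, up to terms tending
to zero,
\[
 \norm{nb+u}-\norm{nb}=\varphi(n),\qquad
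 \norm{nb+2u}-\norm{nb+u}=2\varphi(n/2)-\varphi(n).
\]
Both tend to $\alpha$, which proves the first limit.

Now apply \eqref{eq:convex} with $y=y_n$, $h=d$, and $t=n^2$, noting
that $y_n/n^2\to b$. By \eqref{eq:parts}, $\norm b=2\norm d$. In the
first case $b-d=d_++d_-$, so the lower bound tends to
$\norm b-\norm{b-d}=\norm d$. In the second case $b+d=d_++d_-$, so the
upper bound tends to $\norm{b+d}-\norm b=-\norm d$. As
$\norm{y_n+d}-\norm{y_n}$ always lies in $[-\norm d,\norm d]$, it tends
to $\beta$ in either case.
\end{proof}

The case $u=0$ contains the distance formula of Hatori and Oi
\cite[Corollary~2.2]{HO}.

\begin{corollary}\label{cor:distance}
Any two elements $p,q$ of a JB-algebra $B$ satisfy
\[
 \norm{p-q}=\sup_{z\in B_+}\big|\norm{p+z}-\norm{q+z}\big|.
\]
\end{corollary}
\begin{proof}
The triangle inequality gives $\geq$. For $\leq$, use
Lemma~\ref{lem:key} with $u=0$, $d=p-q$, and $y_n=q+z_n$.
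\end{proof}

\section{From norm increments to additivity}\label{sec:additivity}

In this section $A$ and $B$ are JB-algebras. The first lemma supplies
the close sequences to which Lemma~\ref{lem:key} will be applied. Its
computation follows \cite[Lemma~3.4]{HH}.

\begin{lemma}\label{lem:displacement}
If $T:A_+\to B_+$ is a surjective FM-map, then
\[
 \norm{T(c+x)-T(x)}\leq\norm{T(c)}\qquad(c,x\in A_+).
\]
\end{lemma}
\begin{proof}
Write a given $z\in B_+$ as $z=T(w)$. By \eqref{eq:FM},
\[
 \norm{T(c+x)+z}=\norm{T(c+x+w)}=\norm{T(c)+T(x+w)},
\]
whereas $\norm{T(x)+z}=\norm{T(x+w)}$. These two numbers differ by at
most $\norm{T(c)}$, and Corollary~\ref{cor:distance} gives the claim.
\end{proof}

\begin{proposition}\label{prop:additive}
Every surjective FM-map $T:A_+\to B_+$ is additive.
\end{proposition}
\begin{proof}
Given $a,c\in A_+$, put
\[
 u=T(a),\qquad v=T(c),\qquad d=T(a+c)-u-v,
\]
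and take $(z_n)$, $\alpha$, $\beta$ from Lemma~\ref{lem:key} for this
$u$ and $d$. Choose $x_n\in A_+$ with $T(x_n)=z_n$, and let
$y_n=T(c+x_n)$. By \eqref{eq:FM},
\[
 \norm{y_n}=\norm{z_n+v},\qquad
 \norm{y_n+u}=\norm{T(a+c+x_n)}=\norm{z_n+v+u+d}.
\]
Subtracting, we obtain
\begin{equation}\label{eq:split}
\begin{split}
 \norm{y_n+u}-\norm{y_n}
 &=\big(\norm{z_n+v+u}-\norm{z_n+v}\big)\\
 &\quad+\big(\norm{z_n+v+u+d}-\norm{z_n+v+u}\big).
\end{split}
\end{equation}
The sequences $(z_n+v)$ and $(z_n+v+u)$ are close to $(z_n)$, and so is
$(y_n)$ by Lemma~\ref{lem:displacement}. In the limit,
\eqref{eq:split} therefore becomes $\alpha=\alpha+\beta$. Hence
$\norm d=|\beta|=0$.
\end{proof}

What remains is the standard extension of an additive map on a cone,
together with the usual series argument for the continuity of positive
maps; compare \cite[Section~4]{HO}.

\begin{lemma}\label{lem:extension}
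Every additive map $S:A_+\to B_+$ has a unique linear extension
$L:A\to B$. This extension is positive and bounded.
\end{lemma}
\begin{proof}
By \eqref{eq:parts} we have $A=A_+-A_+$, so the only candidate is
$L(a-c)=S(a)-S(c)$ for $a,c\in A_+$. This is well defined, because
$a-c=a'-c'$ gives $S(a)+S(c')=S(a')+S(c)$. The map $L$ extends $S$ and
is additive, hence positive and $\mathbb Q$-linear.

Let $M=\sup\{\norm{S(a)}:a\in A_+,\ \norm a\leq1\}$. If $M=\infty$,
pick $a_n\in A_+$ with $\norm{a_n}\leq1$ and $\norm{S(a_n)}\geq4^n$,
and set $a=\sum_{n\geq1}2^{-n}a_n$. Since $a-2^{-n}a_n\in A_+$, we get
$0\leq2^{-n}S(a_n)\leq S(a)$. Then $\norm{S(a)}\geq2^n$ for all $n$,
which is impossible. Thus $M<\infty$, and \eqref{eq:parts} gives
$\norm{L(x)}\leq2M$ whenever $\norm x\leq1$. By rational scaling,
$\norm{L(x)}\leq2M\norm x$ on $A$. So $L$ is continuous, and therefore
real-linear.
\end{proof}

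\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:additive} is \cond{i}$\Rightarrow$\cond{ii}.
Under \cond{ii}, Lemma~\ref{lem:extension} gives a unique linear
extension $L$ of $T$, which is bounded and positive. In particular, $T$
is positively homogeneous. Moreover $L(A_+)=T(A_+)=B_+$, so
$L(A)=B_+-B_+=B$. This proves \cond{iii} and the final assertions.
The implication \cond{iii}$\Rightarrow$\cond{i} is clear.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:additive} uses nothing about $A_+$
except that its addition is associative. About $B_+$ it uses only that
this subset of the normed space $B$ is closed under addition and
contains, for each $d\in B$, an element $b$ with
\[
 \norm b-\norm{b-d}=\norm d\quad\text{or}\quad
 \norm b-\norm{b+d}=\norm d.
\]
So every solution of the FM equation that maps a semigroup onto such a
set is additive. A whole normed space is such a set, with $b=d$, and
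this recovers Tabor's additivity theorem. So is the positive invertible
cone of a unital JB-algebra, with $b=(1+\norm d)1\pm d$ for a suitable
sign, and this recovers the additivity in \cite[Proposition~8.3]{HO}.
\end{remark}

\section{Sharp stability of surjective approximate FM-maps}
\label{sec:stability}

The next theorem was obtained in \cite[Theorem~5.2]{HO} with
$9\varepsilon$ in \eqref{eq:cauchy} and $3\varepsilon$ in
\eqref{eq:stable}. We first count the uses of the FM equation in
Section~\ref{sec:additivity}, and then apply the dyadic construction of
Hyers \cite{Hyers}.

\begin{theorem}[Sharp stability]\label{thm:stability}
Suppose that $A,B$ are JB-algebras, that $\varepsilon\geq0$, and that a
surjection $T:A_+\to B_+$ satisfies
\begin{equation}\label{eq:approxFM}
 \big|\norm{T(a+c)}-\norm{T(a)+T(c)}\big|\leq\varepsilon
 \qquad(a,c\in A_+).
\end{equation}
Then
\begin{equation}\label{eq:cauchy}
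 \norm{T(a+c)-T(a)-T(c)}\leq3\varepsilon\qquad(a,c\in A_+),
\end{equation}
and there is a unique bounded positive linear map $L:A\to B$ with
\begin{equation}\label{eq:stable}
 \norm{T(a)-L(a)}\leq\varepsilon\qquad(a\in A_+).
\end{equation}
The bound in \eqref{eq:stable} is optimal.
\end{theorem}
\begin{proof}
\emph{The linear map.}
The proof of Lemma~\ref{lem:displacement} uses \eqref{eq:FM} three
times, so under \eqref{eq:approxFM} it yields
\begin{equation}\label{eq:approxdisp}
 \norm{T(c+x)-T(x)}\leq\norm{T(c)}+3\varepsilon\qquad(c,x\in A_+).
\end{equation}
Thus $(y_n)$ in the proof of Proposition~\ref{prop:additive} is still
close to $(z_n)$. Identity \eqref{eq:split} also rests on three uses of
\eqref{eq:FM}, so its two sides now differ by at most $3\varepsilon$.
In the limit $|\beta|\leq3\varepsilon$, which is \eqref{eq:cauchy}.

By \eqref{eq:cauchy}, the terms with indices $k$ and $k+1$ of the
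sequence $2^{-k}T(2^ka)$ differ in norm by at most
$3\varepsilon2^{-k-1}$. Hence the sequence has a limit $S(a)\in B_+$.
Applying \eqref{eq:cauchy} to $2^ka,2^kc$ and dividing by $2^k$ shows
that $S$ is additive. Let $L$ be its extension from
Lemma~\ref{lem:extension}.

\emph{The estimate.}
Fix $a\in A_+$ and an integer $m\geq1$. Take $(z_n)$, $\alpha$, $\beta$
from Lemma~\ref{lem:key} for $u=T(a)$ and $d=T(ma)-mu$. Choose
$x_n\in A_+$ with $T(x_n)=z_n$, and put $y_{j,n}=T(ja+x_n)$ for
$0\leq j\leq m$. By \eqref{eq:approxFM}, $\norm{y_{j,n}+u}$ is within
$\varepsilon$ of $\norm{y_{j+1,n}}$ for $j<m$, and $\norm{y_{m,n}}$ is
within $\varepsilon$ of $\norm{z_n+mu+d}$. Since $y_{0,n}=z_n$, the
numbers
\[
 \sum_{j=0}^{m-1}\big(\norm{y_{j,n}+u}-\norm{y_{j,n}}\big)
 \qquad\text{and}\qquad
 \norm{z_n+mu+d}-\norm{z_n}
\]
differ by at most $(m+1)\varepsilon$. By \eqref{eq:approxdisp}, each
sequence $(y_{j,n})_n$ is close to $(z_n)$, so the first number tends
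to $m\alpha$. The second tends to $m\alpha+\beta$, by
Lemma~\ref{lem:key} for the sequences $(z_n+ju)_n$, $0\leq j\leq m$.
Therefore
\[
 \norm{T(ma)-mT(a)}=|\beta|\leq(m+1)\varepsilon.
\]
Taking $m=2^k$, dividing by $m$, and letting $k\to\infty$ proves
\eqref{eq:stable}.

\emph{Uniqueness and optimality.}
The difference of two linear maps satisfying \eqref{eq:stable} is
bounded on the cone $A_+$, so it vanishes on $A_+$ and hence on $A$.
For optimality, let $A=B=\mathbb R$ and
$T(t)=t+\min\{t,\varepsilon\}$; this is the first coordinate of
\cite[Example~5.3]{HO}. The map $T$ is a bijection of $[0,\infty)$, and
$0\leq T(s)+T(t)-T(s+t)\leq\varepsilon$, so \eqref{eq:approxFM} holds.
The only linear map at finite uniform distance from $T$ is the
identity, and that distance is $\varepsilon$.
\end{proof}

\subsection*{Declaration on the Use of Generative AI}
The text and proofs of this manuscript were produced by an AI language
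model. They have not been refereed.

\end{document}
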